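\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathbf i}
\newcommand{\Mext}{M_{\mathrm{ext}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\madm}{m_{\mathrm{ADM}}}
\newcommand{\mdya}{m_{\mathrm{dya}}}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\vskip.15cm\noindent{\bf #1. \sl #2.}}

\title{\textbf{A short proof of the positive mass theorem\\ for $H^1$-tame metrics}}
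\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of LeFloch's positive mass and rigidity theorem for three-dimensional $H^1$-tame metrics. Such metrics may be discontinuous, their first derivatives are square integrable, and their scalar curvature is a distribution. The proof rests on two facts. First, a \emph{single formula} computes the ADM mass in every admissible Euclidean reference; it gives at once the existence of the mass, its invariance, and the criterion for its finiteness. Second, the Dirac operator maps smooth compactly supported spinors onto a \emph{dense} subspace of $L^2$. Density yields the sign of the mass without a Witten spinor being constructed, and the curvature measure is only ever paired with continuous functions. When the mass vanishes, the same density statement shows that the parallel coframe is exact. Its primitive has degree one and is the required isometry. The smallness threshold in the definition of tameness comes out explicitly.
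\end{abstract}

{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{Purpose of this paper}

Schoen and Yau~\cite{SY} and Witten~\cite{Witten} showed that a complete asymptotically Euclidean three-manifold with nonnegative scalar curvature has nonnegative mass, and that only Euclidean space has zero mass. LeFloch~\cite{LeFloch} recently extended this theorem to a class of bounded $H^1_\loc$ metrics whose decay is measured by integrals. His proof rebuilds each step of Witten's argument at that regularity. It identifies the self-adjoint domain of the Dirac operator, constructs a bounded harmonic spinor, and uses capacity theory to integrate this spinor against a singular measure. The existence of the mass, its invariance, and the reconstruction of Euclidean space require three further arguments.

We deduce the whole theorem from two statements. Let $\mu$ be the scalar curvature measure, and let $t$ be any \emph{smooth} spinor equal to a constant unit spinor near infinity. The first statement is that
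\be\label{eq:intro-mass}
 4\pi\madm=\frac14\int|t|^2\,d\mu+\|\nabla t\|_2^2-\|Dt\|_2^2 ,
\ee
whichever admissible reference is used to compute the left side. The right side does not involve that reference, so the mass is invariant. The second statement is that $D$ maps smooth compactly supported spinors onto a dense subspace of $L^2$. We can therefore make $\|Dt\|_2$ as small as we wish, and $\madm\ge0$.

If $\madm=0$, the spinors so chosen subconverge to a parallel spinor, which provides a closed orthonormal coframe. In this coframe $D$ is the div--curl operator, and density of its range says that closed $L^2$ one-forms are exact. The coframe is then the differential of a globally defined map to $\R^3$, and a degree count shows that this map is bi-Lipschitz.

\subsection{The regularity class and the main theorem}

\paragraph{The $H^1$-tame regularity class.}
We recall the definition from~\cite{LeFloch}, with its local condition written in coordinates. The Euclidean metric is denoted by $\delta$, and $|\del k|^2\coloneqq\sum_{i,j,l}(\del_lk_{ij})^2$.

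\begin{definition}\label{def:tame}
Let $(M,h)$ be a connected, complete, smooth Riemannian three-manifold without boundary. A measurable metric $g$ on $M$ is \underline{$H^1$-tame with reference $h$} when it has the following properties.
\begin{enumerate}
\item\label{c:end} \textbf{Euclidean end.} The complement $\Mext$ of some compact set is a single end, identified with an exterior region of $\R^3$, and $h=\delta$ there.
\item\label{c:bounds} \textbf{Spectral bounds.} One has $g\in H^1_\loc$ and $C^{-1}h\le g\le Ch$ almost everywhere, for some constant $C$.
\item\label{c:decay} \textbf{Decay.} The tensor $g-h$ lies in $\dot H^1(M,h)$, the completion of the smooth compactly supported tensors $q$ for the norm $\|\nabla^hq\|_{L^2}$.
\item\label{c:local} \textbf{Local condition.} Around each point there are a bi-Lipschitz $W^{2,2}_\loc$ chart $Y:U\to B$ onto a ball, a positive function $w\in H^1_\loc(U)$ with $w^{\pm1}\in L^\infty(U)$, and a metric $k\in H^1_\loc(B)$, such that $g=w^4Y^*k$ and
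\be\label{eq:multiplier}
 \lambda^{-1}\delta\le k\le\lambda\delta,\qquad
 \|v\,\del k\|_{L^2(B)}\le a\|\del v\|_{L^2(B)}\quad\bigl(v\in C_c^\infty(B)\bigr),
\ee
for some $\lambda\ge1$ and $a<a_*(\lambda)$.
\end{enumerate}
\end{definition}

The threshold in~\cite{LeFloch} is $a_*(\lambda)=c\lambda^{-3}$, with an unspecified, sufficiently small constant $c$. We work with
\be\label{eq:threshold}
 a_*(\lambda)\coloneqq\tfrac12\lambda^{-3},
\ee
which covers every smaller choice. After enlarging the compact set, we may assume that $\Mext=\{|x|>R_0\}$.

\paragraph{Scalar curvature and mass.}
In a smooth chart, the density $R_g\,dv_g$ of a smooth metric has the form $\del_i\mathcal V^i+\mathcal Q$. Here $\mathcal V$ is linear and $\mathcal Q$ is quadratic in $\del g$, with coefficients that are smooth functions of $g$. Under condition~\ref{c:bounds}, the same expression defines the \underline{scalar curvature density} $R_g^{\mathrm w}$ as a distribution~\cite{LM,LL}. If smooth metrics $g_j$ tend to $g$ in $H^1_\loc$ with uniform spectral bounds, then $R_{g_j}dv_{g_j}\to R_g^{\mathrm w}$ as distributions. Hence all expressions of this form, including the coframe expression of~\cite{LeFloch}, define the same distribution. When it is nonnegative it is a Radon measure, which we denote by $\mu$.

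An \underline{admissible Euclidean reference} is a $W^{1,1}_\loc$ homeomorphism $X$ from an exterior region of $\R^3$, with coordinates $y$ and radius $r=|y|$, onto a neighborhood of infinity in $M$. It must send infinity to infinity, and the metric $g_X\coloneqq X^*g$ must be locally $H^1$ and satisfy
\be\label{eq:admissible}
 C^{-1}\delta\le g_X\le C\delta,\qquad \del g_X\in L^2,\qquad (g_X-\delta)/r\in L^2 .
\ee
The pullback is formed with a representative of $g$ that obeys its spectral bounds everywhere. The given chart on $\Mext$ is admissible, by condition~\ref{c:decay} and Hardy's inequality~\eqref{eq:hardy} below. With $A_R\coloneqq\{R<r<2R\}$, the \underline{dyadic annular average} in the reference $X$ is
\be\label{eq:dyadic}
 \mdya(R)\coloneqq\frac1{16\pi R}\int_{A_R}P_i\,\frac{y^i}r\,dy,\qquad
 P_i\coloneqq\del_j(g_X)_{ij}-\del_i(g_X)_{jj}.
\ee
Repeated indices are summed throughout.

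\paragraph{The positive mass theorem.}
We prove the following result, which is~\cite[Theorem~1.2]{LeFloch}.

\begin{theorem}[Positive mass and rigidity]\label{thm:main}
For an $H^1$-tame metric $g$ with reference $h$ and with $R_g^{\mathrm w}\ge0$, the following statements hold.
\begin{enumerate}
\item The averages $\mdya(R)$ converge, as $R\to\infty$, to a limit $\madm\in[0,+\infty]$. This limit is finite if and only if $R_g^{\mathrm w}(\Mext)<+\infty$.
\item All admissible Euclidean references give the same value of $\madm$.
\item One has $\madm=0$ if and only if $g=\Phi^*\delta$ almost everywhere for some bi-Lipschitz homeomorphism $\Phi:(M,d_h)\to\R^3$. In that case $\Phi^{-1}$ restricts to an admissible Euclidean reference, and $\Phi$ and $\Phi^{-1}$ are of class $W^{2,2}_\loc$ in smooth charts.
\end{enumerate}
\end{theorem}

\paragraph{Standard results used in the proof.}
No statement of~\cite{LeFloch} is assumed. Besides elementary Sobolev theory and elliptic regularity for smooth coefficients, we use the following facts.
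\begin{enumerate}
\item[(A)] For a smooth metric, $D$ is formally self-adjoint and $D^2=\nabla^*\nabla+R_g/4$; see~\cite[Chapter~II]{LawsonMichelsohn}.
\item[(B)] Closed oriented three-manifolds are parallelizable~\cite{Stiefel}, and $\pi_2(SO(3))=0$.
\item[(C)] Every $H^1$ map from a ball to $SO(3)$ has an $H^1$ lift to the double cover $S^3$; see~\cite{BC}.
\item[(D)] Locally Lipschitz maps obey the area formula. If such a map $\Phi$ is proper, between connected oriented manifolds of equal dimension, then $\deg\Phi=\sum_{p\in\Phi^{-1}(z)}\operatorname{sgn}\det d\Phi_p$ for almost every $z$; see~\cite{Federer}.
\item[(E)] If $f\in H^1_\loc$ on an exterior region of $\R^3$ and $\del f\in L^2$, then $f$ differs from a constant by a function that is in $L^6$ near infinity; see~\cite[Section~II.6]{Galdi}.
\end{enumerate}

\subsection{Historical background}

\paragraph{Weak regularity and positive mass.}
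Witten's argument was put on an analytic footing by Parker and Taubes~\cite{PT}, and the invariance of the mass is due to Bartnik~\cite{Bartnik} and Chru\'sciel~\cite{Chrusciel}. Lee and LeFloch~\cite{LL} treated distributional curvature for $C^0\cap W^{1,n}$ metrics on spin $n$-manifolds, and Lundgren and Meco~\cite{LundgrenMeco} defined a mass for bounded $H^1_\loc$ metrics. Proofs by smoothing were given by Hafemann~\cite{Hafemann} for $C^0\cap W^{1,n}_\loc$ metrics and by Lee, Litzinger, and Simon~\cite{LLS} for $L^\infty\cap W^{1,n}_\loc$ metrics, in both cases with a smooth end. Graf and Hafemann~\cite{GH} allow a nonsmooth end in weighted $W^{1,p}$ spaces with $p>n$. These positivity results do not cover Definition~\ref{def:tame}, and the only earlier proof of Theorem~\ref{thm:main} known to us is the one in~\cite{LeFloch}.

\paragraph{Relation with earlier arguments.}
Several ingredients come from~\cite{LeFloch}, and we prove them again in the form we need. They are the identity~\eqref{eq:intro-mass} for the given chart and finite mass (Lemma~5.3 there), the passage to the local metric $k$ by a conformal change and a Sobolev lift (Proposition~4.7), the regularity of changes of reference (Proposition~6.1), the closed coframe of a parallel spinor (Lemma~7.1), and the use of the orientation cover. The proofs differ in four places.
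\begin{enumerate}
\item We establish~\eqref{eq:intro-mass} directly in an arbitrary admissible reference, and allow the value $+\infty$. This replaces the variation estimates for the annular mass, the comparison of masses in two charts, and the invariance of $R_g^{\mathrm w}$ under rough changes of frame and coordinates. The underlying fact, that a rotation of the frame changes the mass integrand by a curl to first order, goes back to Bartnik~\cite{Bartnik}.
\item We apply~\eqref{eq:intro-mass} to smooth spinors only. The energy completion, the truncation argument, the quasi-continuous traces, and the flux estimate for the Witten spinor are then unnecessary. Taking limits of almost harmonic spinors is a familiar device in rigidity proofs; compare~\cite{CZ}.
\item Interior regularity follows from a standard duality argument against mollified metrics, in place of an extension to $\R^3$ and the method of continuity.
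\item Rigidity follows from the density statement and a degree count, in place of the Heinonen--Keith theorem~\cite{HK} and the structure of complete flat manifolds. The link between harmonic forms and harmonic spinors in the presence of a parallel spinor is classical (compare~\cite{Hitchin}), as is global inversion by degree~\cite{Ball}.
\end{enumerate}
We do not revisit the other results of~\cite{LeFloch}, such as its sufficient criteria for tameness.

\paragraph{Outline of this paper.}
Section~\ref{sec:frames} sets up the spinor calculus in a global coframe. The mass formula is proved in Section~\ref{sec:mass}, and the density statement in Section~\ref{sec:density}. Section~\ref{sec:rigidity} treats rigidity and assembles the proof of the theorem. From now on, $g$ satisfies the hypotheses of Theorem~\ref{thm:main}.

\section{The Lichnerowicz identity in a global coframe}\label{sec:frames}

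\subsection{Coframes and spinors}

Let $\HH$ denote the quaternions, with imaginary units $\ii_1,\ii_2,\ii_3$ and inner product $\langle p,q\rangle=\operatorname{Re}(\bar pq)$. We identify $\operatorname{Im}\HH$ with $\R^3$. A \underline{coframe} of a metric $g$ is a one-form $\theta=\theta^a\ii_a$, with coefficients in $H^1_\loc\cap L^\infty_\loc$, such that $g=\theta^a\otimes\theta^a$. It determines the orientation and the Hodge operator $*$, and we write $(e_a)$ for the dual frame. Its \underline{connection} is the one-form $\Omega=\Omega_{ab}\,\theta^a\ii_b$ defined by the torsion equation
\be\label{eq:torsion}
 d\theta+\Omega\wedge\theta+\theta\wedge\Omega=0,\quad\text{that is,}\quad
 *d\theta^a=2(\Omega_{ab}-\sigma\delta_{ab})\theta^b,\qquad\sigma\coloneqq\Omega_{cc}.
\ee
The second form of the equation determines $\Omega\in L^2_\loc$ uniquely. It also gives
\be\label{eq:algebra}
 |d\theta|^2=4\bigl(|\Omega|^2+\sigma^2\bigr),\qquad
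 \theta^a\wedge d\theta^a=-4\sigma\,dv_g,\qquad
 \tau\coloneqq\iota_{e_a}d\theta^a=2\eps_{abc}\Omega_{ac}\,\theta^b .
\ee
In particular $|\Omega|\le\frac12|d\theta|$ and $|\tau|\le2\sqrt2\,|\Omega|$.

A \underline{spinor} is an $\HH$-valued function. Clifford multiplication by a real one-form $\xi$ is left multiplication by $c(\xi)\coloneqq\xi(e_a)\ii_a$, and we set
\be\label{eq:dirac}
 \nabla\psi\coloneqq d\psi+\Omega\psi,\qquad
 D\psi\coloneqq\ii_a\nabla_{e_a}\psi=\ii_a\,e_a(\psi)-\bigl(\sigma+\tfrac12c(\tau)\bigr)\psi .
\ee
For smooth $\theta$, these are the usual spin connection and Dirac operator in the trivialization given by $\theta$. Since $\Omega$ is imaginary, Kato's inequality $|d|\psi||\le|\nabla\psi|$ holds. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(dv_g)$.

All these objects are natural under bi-Lipschitz $W^{2,2}_\loc$ changes of coordinates, which preserve $H^1_\loc\cap L^\infty_\loc$ coefficients and commute with $d$. They also transform simply under rotations and conformal changes.

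\begin{lemma}[Change of coframe]\label{lem:covariance}
Let $u$ and $w$ be of class $H^1_\loc$, where $u$ takes values in the unit quaternions, $w>0$, and $w^{\pm1}\in L^\infty$. Then $u\theta\bar u$ has connection $u\Omega\bar u-du\,\bar u$. For the coframe $\theta'=w^2u\theta\bar u$ and every bounded $H^1_\loc$ spinor $\psi$, one has
\be\label{eq:covariance}
 D'(w^{-2}u\psi)=w^{-4}u\,D\psi,\qquad c'(\xi)=w^{-2}u\,c(\xi)\,\bar u .
\ee
\end{lemma}
\begin{proof}
The product rule is valid in $H^1_\loc\cap L^\infty_\loc$, and substitution in~\eqref{eq:torsion} gives the connection of $u\theta\bar u$. When $w=1$, it follows that $\nabla'(u\psi)=u\nabla\psi$. This gives~\eqref{eq:covariance}, because $D'=\theta'(e_a)\nabla'_{e_a}$ for any orthonormal frame $(e_a)$. When $u=1$, formulas~\eqref{eq:algebra} give $\sigma'=w^{-2}\sigma$ and $\tau'=\tau-4\,d\log w$. Hence $D'\psi=w^{-2}\bigl(D\psi+2c(d\log w)\psi\bigr)$, which again gives~\eqref{eq:covariance}. The general case is the composition of these two.
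\end{proof}

\subsection{The integrated identity}

Let $N\coloneqq M$ if $M$ is orientable, and let $N$ be the connected orientation double cover otherwise. We lift $g$, $h$, and $\mu$ to $N$. This manifold has one Euclidean end in the first case and two in the second. We select an end $E$, identify it with $\Mext$, and orient $N$ by the coordinates of $E$.

Adding a point at each end produces a closed manifold. By~(B), $N$ thus has a smooth oriented $h$-orthonormal coframe $(\eta^a)$, which can be deformed so that $\eta^a=dx^a$ near infinity in $E$. If $G$ is the matrix of $g$ in this coframe, then
\be\label{eq:global-coframe}
 \theta^a\coloneqq(G^{1/2})_{ab}\,\eta^b
\ee
is a coframe of $g$ on $N$, which we fix from now on. Condition~\ref{c:decay} gives $\Omega\in L^2(E)$. We put $\Ccal\coloneqq C_c^\infty(N;\HH)$.

\begin{lemma}[The Lichnerowicz identity]\label{lem:lich}
If $\psi$ is a smooth spinor and $\phi$ is a compactly supported Lipschitz spinor, then
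\be\label{eq:lich}
 (D\psi,\phi)=(\psi,D\phi),\qquad
 (D\psi,D\phi)=(\nabla\psi,\nabla\phi)+\frac14\int\langle\psi,\phi\rangle\,d\mu .
\ee
If $t$ is a smooth spinor, $\chi$ is a Lipschitz function, $\chi t$ has compact support, and $t=1$ near $\operatorname{supp}d\chi$, then
\be\label{eq:flux}
 \frac14\int\chi|t|^2\,d\mu+\int\chi\bigl(|\nabla t|^2-|Dt|^2\bigr)\,dv_g
 =-\frac12\int\langle\tau,d\chi\rangle_g\,dv_g .
\ee
\end{lemma}
\begin{proof}
Suppose first that $\phi$ is smooth. Near its support, we mollify $G$ to obtain smooth matrices $G_j$, with uniform spectral bounds, that converge to $G$ in $H^1$ and almost everywhere. By~(A), the identities~\eqref{eq:lich} hold for the corresponding smooth metrics $g_j$. The coframes converge boundedly almost everywhere, the connections converge in $L^2$, and $R_{g_j}dv_{g_j}\to\mu$ as distributions. The terms without curvature are at most quadratic in the connection, so every term passes to the limit. A Lipschitz $\phi$ is then approximated by smooth spinors, uniformly and in $H^1$.

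For~\eqref{eq:flux}, we take $\psi=t$ and $\phi=\chi t$. On the support of $d\chi$ we have $\nabla t=\Omega$ and $Dt=-\sigma-\frac12c(\tau)$. Therefore $\langle\nabla t,\nabla(\chi t)\rangle=\chi|\nabla t|^2$ and $\langle Dt,D(\chi t)\rangle=\chi|Dt|^2-\frac12\langle\tau,d\chi\rangle_g$.
\end{proof}

This proof is local, and the first identity in~\eqref{eq:lich} does not use the sign of the curvature. For a smooth metric, the whole lemma holds with $d\mu=R_g\,dv_g$ of any sign.

\begin{lemma}[Control by the gradient]\label{lem:poincare}
For each compact $L\subset N$ there is a constant $C_L$ such that $\|v\|_{L^2(L)}\le C_L\|dv\|$ whenever $v$ is locally Lipschitz and vanishes near infinity in at least one end. Moreover,
\be\label{eq:coercive}
 \|\phi\|_{L^2(L)}\le C_L\|D\phi\|\qquad(\phi\in\Ccal).
\ee
\end{lemma}
\begin{proof}
On that end, integration by parts along rays gives Hardy's inequality
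\be\label{eq:hardy}
 \int_{|x|>R_0}|x|^{-2}v^2\,dx\le4\int_{|x|>R_0}|\del v|^2\,dx .
\ee
This controls $v$ on a fixed annulus. Poincar\'e's inequality on a connected compact domain containing $L$ and the annulus proves the first claim. For the second we take $v=|\phi|$ and use $\|d|\phi|\|\le\|\nabla\phi\|\le\|D\phi\|$, which follows from~\eqref{eq:lich} and $\mu\ge0$.
\end{proof}

\section{Existence and invariance of the ADM mass}\label{sec:mass}

\subsection{Regularity of changes of reference}

We need two lemmas on Lipschitz maps. Both will be used again for rigidity.

\begin{lemma}[Inversion in degree one]\label{lem:inverse}
Let $W$ be a connected oriented smooth Riemannian three-manifold, and let $V\subset\R^3$ be open and connected. Let $\Phi:W\to V$ be proper and locally Lipschitz, with $|(d\Phi)^{-1}|\le C$ almost everywhere. Assume either that $\Phi$ is a homeomorphism, or that $\deg\Phi=1$ and $\det d\Phi>0$ almost everywhere. Then $\Phi$ is a homeomorphism, $\det d\Phi$ has constant sign, and the intrinsic distances satisfy
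\be\label{eq:inverse}
 d_W(p,p')\le C\,d_V\bigl(\Phi(p),\Phi(p')\bigr)\qquad(p,p'\in W).
\ee
\end{lemma}
\begin{proof}
By the area formula, images and preimages of null sets are null. In either case, (D) shows that almost every $z\in V$ has exactly one preimage $\Xi(z)$, and that $\det d\Phi$ has constant sign almost everywhere. We fix $p$ and put $f\coloneqq d_W(p,\cdot)$. For each smooth compactly supported two-form $\omega$ on $V$, Stokes' theorem gives
\[
 \int_Wf\,\Phi^*d\omega=-\int_Wdf\wedge\Phi^*\omega .
\]
After a change of variables, this says that $f\circ\Xi$ has the weak differential $\bigl(df\circ(d\Phi)^{-1}\bigr)\circ\Xi$, whose norm is at most $C$. Thus $f\circ\Xi$ has a representative $\widetilde f$ that is $C$-Lipschitz for $d_V$. The equality $f=\widetilde f\circ\Phi$ holds almost everywhere, hence everywhere by continuity, and~\eqref{eq:inverse} follows. Finally, the image of $\Phi$ is closed and dense, so it is all of $V$.
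\end{proof}

The next lemma is a Sobolev version of the regularity of isometries~\cite{Taylor}. We follow the argument of~\cite[Proposition~6.1]{LeFloch}.

\begin{lemma}[Second derivatives of an isometry]\label{lem:isometry}
Let $X$ be a locally bi-Lipschitz homeomorphism between open subsets of $\R^3$. Suppose that $\gamma$ and $\gamma'=X^*\gamma$ are $H^1_\loc$ metrics with uniform spectral bounds. Then $X\in W^{2,2}_\loc$, and $|\del^2X|\le C\bigl(|\del\gamma'|+|\del\gamma|\circ X\bigr)$ almost everywhere.
\end{lemma}
\begin{proof}
We put $b\coloneqq\sqrt{\det\gamma}\,\gamma^{-1}$, and define $b'$ likewise. The Dirichlet form is invariant under $X$, so each component $X^l$ is a weak solution of
\[
 \del_i(b'^{ij}\del_jX^l)=f^l,\qquad f^l\coloneqq|\det\del X|\,(\del_ib^{il})\circ X\in L^2_\loc .
\]
If $\Delta_s$ is the difference quotient in a coordinate direction $e$, then
\[
 \del_i\bigl(b'^{ij}(\cdot+se)\,\del_j\Delta_sX^l\bigr)=\Delta_sf^l-\del_i\bigl((\Delta_sb'^{ij})\,\del_jX^l\bigr).
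\]
The right side is bounded in $H^{-1}_\loc$ as $s\to0$, because $b'\in H^1_\loc$ and $\del X\in L^\infty$. Testing with $\eta^2\Delta_sX^l$, for a cutoff $\eta$, bounds $\del\Delta_sX$ in $L^2_\loc$. Hence $X\in W^{2,2}_\loc$. We may now differentiate $\gamma'=X^*\gamma$ and obtain the usual law for the Christoffel symbols,
\[
 \del_i\del_jX^l=\Gamma'^m_{ij}\,\del_mX^l-(\Gamma^l_{mn}\circ X)\,\del_iX^m\del_jX^n ,
\]
which gives the pointwise bound.
\end{proof}

\subsection{The mass formula}

A \underline{trial spinor} is a smooth spinor on $N$ that equals $1$ near infinity in $E$ and vanishes near infinity in the other end, if there is one. For such a spinor $t$, both $\nabla t$ and $Dt$ are in $L^2$, since $\Omega\in L^2(E)$.

\begin{proposition}[The mass in an arbitrary reference]\label{prop:mass}
For every admissible Euclidean reference and every trial spinor $t$, one has, in $\R\cup\{+\infty\}$,
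\be\label{eq:mass}
 4\pi\lim_{R\to\infty}\mdya(R)=\frac14\int_N|t|^2\,d\mu+\|\nabla t\|^2-\|Dt\|^2 .
\ee
\end{proposition}
\begin{proof}
\step{1}{The coframe in the new coordinates} We restrict the reference $X$ to $\{r>R_1\}$, with $R_1$ so large that the image lies in the part of $E$ where $\eta^a=dx^a$. The spectral bounds for $g$ and $g_X$ show that $\del X$ and $(\del X)^{-1}$ are bounded. By Lemmas~\ref{lem:inverse} and~\ref{lem:isometry}, $X$ is locally bi-Lipschitz and $\del^2X\in L^2$. In the coordinates $y$, we therefore have $\theta^a=\Theta_{ai}\,dy^i$, where
\[
 \Theta=(G^{1/2}\circ X)\,\del X,\qquad \Theta^{\pm1}\in L^\infty,\qquad \del\Theta\in L^2,\qquad \Theta^T\Theta=g_X .
\]
By~(E), $\Theta-Q\in L^6$ for a constant matrix $Q$, and H\"older's inequality gives $\|\Theta-Q\|_{L^2(A_R)}=o(R)$. Since also $\|g_X-\delta\|_{L^2(A_R)}=o(R)$ by~\eqref{eq:admissible}, the matrix $Q$ is orthogonal. The form $\tau=\iota_{e_a}d\theta^a$ is unchanged when $\Theta$ is replaced by $Q^T\Theta$. To compute $\tau$, we may thus assume that $\Theta=I+H$, with
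\be\label{eq:error}
 \frac1R\int_{A_R}|H||\del H|\,dy\le\frac1R\|H\|_{L^2(A_R)}\|\del H\|_{L^2(A_R)}\longrightarrow0 .
\ee

\step{2}{The flux} We have $\tau_i=(\Theta^{-1})_{ja}(\del_j\Theta_{ai}-\del_i\Theta_{aj})$ and $g_X=I+H+H^T+H^TH$. Up to errors bounded by $C|H||\del H|$, it follows that
\[
 \sqrt{\det g_X}\,g_X^{ij}\tau_j\simeq\del_jH_{ji}-\del_iH_{jj},\qquad
 P_i\simeq\del_jH_{ij}+\del_jH_{ji}-2\del_iH_{jj}.
\]
Hence $2\sqrt{\det g_X}\,g_X^{ij}\tau_j-P_i\simeq\del_j(H_{ji}-H_{ij})$. The last field is a curl, so its flux through almost every coordinate sphere vanishes.

For $R>R_1$, we define $\chi_R\coloneqq\min\{1,(2-r/R)_+\}$ on the image of $X$, and $\chi_R\coloneqq1$ elsewhere on $N$. Then $d\chi_R=-dr/R$ on $A_R$, and $d\chi_R=0$ elsewhere. Using~\eqref{eq:dyadic} and~\eqref{eq:error}, we obtain
\be\label{eq:flux-mass}
 -\frac12\int\langle\tau,d\chi_R\rangle_g\,dv_g
 =\frac1{4R}\int_{A_R}P_i\,\frac{y^i}r\,dy+o(1)=4\pi\mdya(R)+o(1).
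\ee

\step{3}{Passage to the limit} The function $\chi_R$ is Lipschitz. It vanishes near infinity in $E$, because $X(\{r>2R\})$ is unbounded and has compact boundary. Thus~\eqref{eq:flux} applies to $t$ and $\chi_R$ for large $R$. As $R\to\infty$, we have $\chi_R\uparrow1$. Monotone convergence for the measure term, dominated convergence for the other term, and~\eqref{eq:flux-mass} prove~\eqref{eq:mass}.
\end{proof}

\section{Density of the range of the Dirac operator}\label{sec:density}

\subsection{Interior regularity by duality}

Condition~\ref{c:local} of Definition~\ref{def:tame} is used only in this section. For a metric $k$ on a ball $B$, we write $D_k$ for the Dirac operator of the coframe $\vartheta^a\coloneqq(k^{1/2})_{ai}\,dy^i$.

\begin{lemma}[Weakly harmonic spinors]\label{lem:regularity}
Let $k\in H^1_\loc(B)$ satisfy~\eqref{eq:multiplier} with $a\le\frac12\lambda^{-3}$. If $z\in L^2(B;\HH)$ and
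\be\label{eq:weak}
 \int_B\langle z,D_k\phi\rangle\,dv_k=0\qquad\bigl(\phi\in C_c^\infty(B;\HH)\bigr),
\ee
then $z\in H^1_\loc$ and $D_kz=0$ almost everywhere.
\end{lemma}
\begin{proof}
\step{1}{An a priori estimate} In this step, $\Omega$ is the connection of $\vartheta$, and norms without a subscript are those of $k$. Differentiating $(k^{1/2})^2=k$ gives $|\del k^{1/2}|_\delta\le\frac12\lambda^{1/2}|\del k|_\delta$. Since $|d\vartheta|\le\lambda|d\vartheta|_\delta\le\sqrt2\,\lambda|\del k^{1/2}|_\delta$, we get $|\Omega|^2\le\frac18\lambda^3|\del k|_\delta^2$ from~\eqref{eq:algebra}. Moreover, $\sqrt{\det k}\le\lambda^{3/2}$ and $\sqrt{\det k}\,k^{-1}\ge\lambda^{-3/2}I$. Applying~\eqref{eq:multiplier} to each component of $\phi\in C_c^\infty(B;\HH)$, we find
\be\label{eq:small}
 \|\Omega\phi\|^2\le\tfrac18\lambda^6a^2\|d\phi\|^2\le\tfrac1{32}\|d\phi\|^2 .
\ee
In particular, $D_k:H^1_0\to L^2$ is bounded.

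Suppose now that $k$ is smooth. Formula~\eqref{eq:flux}, with $t=1$ and $\chi=|\phi|^2$, gives
\[
 \frac14\int R_k|\phi|^2\,dv_k\ge-\|\Omega\phi\|^2-2\sqrt2\,\|\Omega\phi\|\,\|d\phi\| .
\]
We add $\|\nabla\phi\|^2\ge\|d\phi\|^2-2\|\Omega\phi\|\,\|d\phi\|+\|\Omega\phi\|^2$, and use~\eqref{eq:lich} and~\eqref{eq:small}, to obtain
\be\label{eq:apriori}
 \|D_k\phi\|^2\ge\|d\phi\|^2-5\|\Omega\phi\|\,\|d\phi\|\ge\tfrac1{10}\|d\phi\|^2 .
\ee

\step{2}{Smooth test spinors} We return to a general $k$, and fix a ball $B'\Subset B$ and a cutoff $\eta\in C_c^\infty(B')$. Both inequalities in~\eqref{eq:multiplier} are convex in $k$ and invariant under translations. They therefore hold on $B'$, with the same constants, for the mollifications $k_\eps$ of $k$ with small $\eps$. We put $L\coloneqq\sqrt{\det k}\,D_k$, and define $L_\eps$ likewise.

Let $f\in C_c^\infty(B';\HH)$. By~\eqref{eq:apriori} and the Riesz representation theorem, there is $v_\eps\in H^1_0(B')$ such that $\psi_\eps\coloneqq D_{k_\eps}v_\eps$ satisfies
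\[
 \int\langle\psi_\eps,D_{k_\eps}\phi\rangle\,dv_{k_\eps}=\int\langle f,\phi\rangle\,dy\quad\bigl(\phi\in H_0^1(B')\bigr),
 \qquad \|\psi_\eps\|_{L^2}\le C\|f\|_{H^{-1}} .
\]
Here and below, $C$ is independent of $\eps$ and $f$. Thus $L_\eps\psi_\eps=f$, and $\psi_\eps$ is smooth by elliptic regularity. Consequently,
\be\label{eq:cutoff}
 \|L_\eps(\eta\psi_\eps)-\eta f\|_{L^2}\le C\|\psi_\eps\|_{L^2}\le C\|f\|_{H^{-1}} .
\ee
Using~\eqref{eq:apriori} again, we see that $\eta\psi_\eps$ stays bounded in $H_0^1(B')$ as $\eps\to0$.

\step{3}{Duality} The fields $(L-L_\eps)(\eta\psi_\eps)$ are bounded in $L^2$ by~\eqref{eq:small}. They tend to zero in $L^1$, because the coefficients of $L_\eps$ converge to those of $L$ in $L^2(B')$. Hence they tend to zero weakly in $L^2$. Taking $\phi=\eta\psi_\eps$ in~\eqref{eq:weak}, we deduce that $\int\langle z,L_\eps(\eta\psi_\eps)\rangle\,dy\to0$. By~\eqref{eq:cutoff},
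\[
 \Bigl|\int\langle\eta z,f\rangle\,dy\Bigr|\le C\|z\|_{L^2}\|f\|_{H^{-1}} .
\]
Since $f$ is arbitrary, $\eta z\in H^1_0(B')$. Finally, the first identity in~\eqref{eq:lich} extends by approximation to $\psi=z\in H^1_\loc$ and smooth $\phi$, and it turns~\eqref{eq:weak} into $D_kz=0$.
\end{proof}

\subsection{The global statement}

\begin{proposition}[Density of the range]\label{prop:density}
The space $D\Ccal$ is dense in $L^2(N;\HH)$.
\end{proposition}
\begin{proof}
\step{1}{The closed graph} Let $\Gcal$ be the closure of $\{(\phi,D\phi):\phi\in\Ccal\}$ in $L^2\times L^2$. It contains $(\phi,D\phi)$ for every bounded, compactly supported $H^1$ spinor $\phi$. Indeed, mollifications $\phi_j$ converge to $\phi$ in $H^1$ and boundedly almost everywhere, so $\Omega\phi_j\to\Omega\phi$ in $L^2$ by dominated convergence.

Let $\varphi\in L^2$ be orthogonal to $D\Ccal$, and hence to the second component of every element of $\Gcal$. We claim that
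\be\label{eq:claim}
 \bigl(\eta\varphi,\,c(d\eta)\varphi\bigr)\in\Gcal\qquad\bigl(\eta\in C_c^\infty(N;\R)\bigr).
\ee

\step{2}{Proof of the claim} By a partition of unity, we may assume that $\eta$ is supported in a small chart $U$ as in condition~\ref{c:local}. We identify $U$ with the ball $B$, so that $g=w^4k$. The chart and its inverse are of class $W^{2,2}_\loc$ by Lemma~\ref{lem:isometry}, and the Jacobian has constant sign by Lemma~\ref{lem:inverse}. Up to a reflection of $B$, the coframes $\theta$ and $w^2\vartheta$ therefore differ by an $H^1$ map into $SO(3)$. By~(C), we can write $\theta=w^2u\vartheta\bar u$ with $u\in H^1(B;S^3)$.

We put $q\coloneqq w^{-2}u$ and $z\coloneqq q^{-1}\varphi\in L^2(B)$. For $\phi\in C_c^\infty(B;\HH)$, the spinor $q\phi$ is bounded and $H^1$ on $N$, with compact support. Step~1, Lemma~\ref{lem:covariance}, and $dv_g=w^6dv_k$ give
\[
 0=\bigl(\varphi,D(q\phi)\bigr)=\int_B\langle w^{-2}uz,\,w^{-4}uD_k\phi\rangle\,w^6\,dv_k=\int_B\langle z,D_k\phi\rangle\,dv_k .
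\]
By Lemma~\ref{lem:regularity}, $\eta z\in H^1_0(B)$ and $D_k(\eta z)=c_k(d\eta)z$, where $c_k$ is the Clifford multiplication of $\vartheta$. We choose $\phi_j\in C_c^\infty(B;\HH)$ converging to $\eta z$ in $H^1$. Then $q\phi_j\to\eta\varphi$ in $L^2$, while~\eqref{eq:covariance} and~\eqref{eq:small} give
\[
 D(q\phi_j)=w^{-4}uD_k\phi_j\longrightarrow w^{-4}u\,c_k(d\eta)z=c(d\eta)\varphi\quad\text{in }L^2 .
\]
This proves~\eqref{eq:claim}.

\step{3}{Conclusion} The inequality~\eqref{eq:coercive} extends to $\Gcal$. If $L$ is compact and $\eta=1$ on $L$, then~\eqref{eq:claim} yields $\|\varphi\|_{L^2(L)}\le C_L\sup|d\eta|_g\,\|\varphi\|$. The ends are Euclidean for $h$, so $\sup|d\eta|_g$ can be made arbitrarily small. Hence $\varphi=0$.
\end{proof}

\section{Rigidity and positivity}\label{sec:rigidity}

\subsection{Euclidean coordinates from a parallel spinor}

\begin{proposition}[The global isometry]\label{prop:rigidity}
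Suppose that $N=M$, and that some spinor $\Psi\in H^1_\loc$ satisfies $|\Psi|=1$ and $\nabla\Psi=0$. Then $g=\Phi^*\delta$ almost everywhere for a bi-Lipschitz homeomorphism $\Phi:(M,d_h)\to\R^3$.
\end{proposition}
\begin{proof}
\step{1}{The closed coframe} By Lemma~\ref{lem:covariance}, the coframe $\alpha\coloneqq\bar\Psi\theta\Psi$ has connection $\bar\Psi(\Omega\Psi+d\Psi)=0$. Thus $d\alpha=0$, and the Dirac operator $D_\alpha$ of this coframe has no zeroth-order term. In particular, it is bounded from $H^1$ to $L^2$. Since $D_\alpha(\bar\Psi\phi)=\bar\Psi D\phi$ for $\phi\in\Ccal$, and $\bar\Psi\phi$ is an $H^1$ limit of elements of $\Ccal$, Proposition~\ref{prop:density} shows that $D_\alpha\Ccal$ is dense in $L^2$.

\step{2}{Exactness} For $\phi=f+f_b\ii_b\in\Ccal$, with real components, multiplication of quaternions and $d\alpha=0$ give
\be\label{eq:divcurl}
 \operatorname{Im}D_\alpha\phi=c_\alpha(df+*d\gamma),\qquad\gamma\coloneqq f_b\,\alpha^b .
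\ee
Every $L^2$ one-form $\beta$ is therefore an $L^2$ limit of forms $df_j+*d\gamma_j$, where $f_j\in C_c^\infty$ and the $\gamma_j$ are compactly supported $H^1$ one-forms. If $\beta$ is closed, then $\beta-df_j$ is orthogonal to $*d\gamma_j$, and so
\[
 \|\beta-df_j\|\le\|\beta-df_j-*d\gamma_j\|\longrightarrow0 .
\]
By Lemma~\ref{lem:poincare}, the functions $f_j$ converge in $L^2_\loc$. Hence every closed $L^2$ one-form is exact.

The end is simply connected, so $\alpha=dF$ there for a locally Lipschitz map $F$ into $\R^3$. Let $\zeta$ be a smooth function supported in the end and equal to one near infinity. The components of $\alpha-d(\zeta F)$ are closed, bounded, and compactly supported, and are therefore exact. We conclude that $\alpha=d\Phi$ for a map $\Phi:M\to\R^3$. This map satisfies $g=\Phi^*\delta$ and $\det d\Phi>0$. By the spectral bounds, $d\Phi$ and $(d\Phi)^{-1}$ are bounded with respect to $h$. In particular, $\Phi$ is Lipschitz.

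\step{3}{The degree} On the end, $\del g$ and $d\Psi=-\Omega\Psi$ are square integrable, and so is $\del^2\Phi$. By~(E), $\del\Phi-Q\in L^6$ near infinity for a constant matrix $Q$. We have $\det Q>0$, because $\det\del\Phi$ has a positive lower bound. Morrey's inequality on $\R^3$, applied to $\zeta(\Phi-Qx)$, gives
\[
 \Phi(x)=Qx+\Ocal(|x|^{1/2}).
\]
The linear homotopy from $\Phi$ to $\zeta Qx$ is thus proper. The latter map has degree one, and hence so does $\Phi$. Lemma~\ref{lem:inverse} now shows that $\Phi$ is a homeomorphism with Lipschitz inverse.
\end{proof}

\subsection{Proof of the main theorem}

\paragraph{Existence and invariance.}
We fix a trial spinor $t$. The right side of~\eqref{eq:mass} does not depend on the admissible reference. Since $\mu$ is finite on compact sets, it is finite if and only if $\mu(\Mext)<+\infty$. This proves the second statement of Theorem~\ref{thm:main}, and the first except for the sign.

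\paragraph{Nonnegativity.}
We may assume that $\madm$ is finite. By Proposition~\ref{prop:density}, there are $\phi_j\in\Ccal$ with $D\phi_j\to-Dt$ in $L^2$. The spinors $t_j\coloneqq t+\phi_j$ are trial spinors, and~\eqref{eq:mass} gives
\be\label{eq:final}
 0\le\|\nabla t_j\|^2\le4\pi\madm+\|Dt_j\|^2\longrightarrow4\pi\madm .
\ee

\paragraph{Vanishing mass.}
If $\madm=0$, then $\|\nabla t_j\|\to0$, and $\|d|t_j|\|\to0$ by Kato's inequality. Lemma~\ref{lem:poincare}, applied to $|t_j|-1$, shows that $|t_j|\to1$ in $L^2_\loc$. If $N$ had a second end, the same lemma applied to $|t_j|$ would give $|t_j|\to0$ in $L^2_\loc$. Hence $N=M$.

The derivatives $dt_j=\nabla t_j-\Omega t_j$ are bounded in $L^1_\loc$. By Rellich's theorem, a subsequence of $t_j$ converges almost everywhere, and weakly in $L^2_\loc$, to a spinor $\Psi$ with $|\Psi|=1$. Passing to the limit in distributions gives $d\Psi=-\Omega\Psi\in L^2_\loc$. Proposition~\ref{prop:rigidity} then provides the map $\Phi$.

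\paragraph{The converse.}
Let $\Phi:(M,d_h)\to\R^3$ be any bi-Lipschitz homeomorphism with $g=\Phi^*\delta$ almost everywhere. By Lemma~\ref{lem:isometry}, $\Phi$ and $\Phi^{-1}$ are of class $W^{2,2}_\loc$ in smooth charts. The restriction $X$ of $\Phi^{-1}$ to an exterior region satisfies $g_X=\delta$. It is thus an admissible reference in which $\mdya$ vanishes identically, and invariance gives $\madm=0$. Theorem~\ref{thm:main} is proved.\qed

\end{document}
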